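\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm, amsmath, amssymb, bm, array}
\usepackage[noadjust]{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Partitioning Confusable Sequences Through One Cut per Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the partition theorem of Sun and Ge: two sequences whose $t$-deletion $s$-substitution balls meet can be cut, at the same positions, into at most $2t+2s-1$ sub-pairs whose $^{\leq}t$-burst-deletion balls meet.
One formula places all the cuts and treats deletions and substitutions alike.
It replaces the two inductions of the original proof and its analysis of the relative positions of the errors.
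We also shorten the derivation of the resulting $q$-ary single-deletion and binary two-deletion $s$-substitution correcting codes, and show that the same cuts handle adjacent transpositions in binary sequences.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ATA} stored in DNA can lose, gain, or change symbols before it is read \cite{Organick}.
Codes for this setting must therefore handle deletions and substitutions together.
Proving that a code does so is often laborious, because every deletion displaces the symbols after it and the errors in two codewords can interleave in many ways.

Many explicit constructions rest on Varshamov-Tenengolts (VT) syndromes.
Levenshtein \cite{Lev66} used the syndrome of a binary sequence to correct one deletion.
With syndromes of higher order, Smagloy et al. \cite{Smagloy} corrected one additional substitution, and Song et al. \cite{Song} corrected any fixed number of them.
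A second line of work takes syndromes of the differential sequence.
It includes Levenshtein's binary code for a burst of at most two deletions \cite{Lev67}, the $q$-ary single-deletion code of Nguyen et al. \cite{Nguyen}, and the binary two-edit code of Pi and Zhang \cite{PiZhang}, whose analysis moves the errors apart and classifies their patterns.

Sun and Ge \cite{SunGe} unified and extended these constructions through a partition theorem, restated below as Theorem \ref{thm:main}.
It splits a pair of sequences that are confusable under $t$ deletions and $s$ substitutions into at most $2t+2s-1$ sub-pairs, each confusable under a single burst of at most $t$ deletions.
Their proof, the only one we know of, has two stages.
The first treats deletions by induction on $t$.
It asks whether the two sets of deleted positions can be separated, and if they cannot, it defines the sub-pairs by four rules according to how these positions interleave.
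The second stage moves the substitutions to the end and adds them by another induction, using a three-case lemma on the location of a substitution relative to two bursts.

In this paper, we prove the same theorem, for all $t$, $s$, and alphabets, by writing the partition down directly.
Each error is followed by a stretch that the two sequences share, and \emph{we cut both sequences where the earlier copy of this stretch begins}.
Between consecutive cuts, the sequences agree up to a shift of at most $t$ or a change of the last symbol.
There are at most $2t+2s+1$ pieces, and on two of them the sequences coincide, so these two can be joined to their neighbors.
We then recover from the partition the $q$-ary single-deletion and binary two-deletion codes of \cite{SunGe}, with the same moduli, by means of one further lemma.

The theorems and the codes are due to Sun and Ge, and our contribution lies in the proofs.
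Cutting at the errors and absorbing a common prefix and suffix already appear in their treatment of interleaved deletions \cite[Lemma III.2]{SunGe}.
The alignment from which we start, and the bound on its shifts, are standard in the study of edit distance \cite{WagnerFischer, Ukkonen}.
Splitting an alignment into exactly matched, shifted pieces is also familiar there; see, for example, \cite[Lemma 22]{BCFN}.

Section \ref{sec:pre} fixes the notation.
Section \ref{sec:partition} contains the entire proof of the partition theorem.
Section \ref{sec:code} derives the codes, and Section \ref{sec:conclusion} closes with a summary.
Adjacent transpositions are treated in the appendix.

\section{Preliminaries}\label{sec:pre}

We keep the notation of \cite{SunGe}.
The interval $[i,j]$ consists of the integers $k$ with $i\leq k\leq j$, and $\Sigma_q=[0,q-1]$ for $q\geq 2$.
A sequence $\bm{x}=x_1\cdots x_n$ has length $|\bm{x}|=n$, and $\bm{x}_{\mathcal{K}}$ is its substring on an interval $\mathcal{K}$.
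Juxtaposition denotes concatenation, and sequences may be empty.
Throughout, $t\geq 1$ and $s\geq 0$ are integers.
Two kinds of balls are needed.
\begin{itemize}
  \item The \emph{$t$-deletion $s$-substitution ball} $\mathcal{B}_{t,s}(\bm{x})$ contains the results of deleting $t$ symbols of $\bm{x}$ and changing at most $s$ others.
  \item The \emph{$^{\leq}t$-burst-deletion ball} $\mathcal{D}_t(\bm{x})$ contains the results of deleting from $\bm{x}$ one substring, possibly empty, of length at most $t$.
\end{itemize}
We call $(\bm{u},\bm{v})$ a \emph{burst pair} if $|\bm{u}|=|\bm{v}|$ and $\mathcal{D}_t(\bm{u})\cap\mathcal{D}_t(\bm{v})\neq\emptyset$.
A burst pair remains one when a common prefix or suffix is attached, since the same two substrings can still be deleted.

A set $\mathcal{C}\subseteq\Sigma_q^n$ is a \emph{$t$-deletion $s$-substitution correcting code} if the balls $\mathcal{B}_{t,s}(\bm{x})$, $\bm{x}\in\mathcal{C}$, are pairwise disjoint.
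Its \emph{redundancy} is $\log(q^n/|\mathcal{C}|)$.
Logarithms have base $2$, and $q,t,s$ are fixed in asymptotic statements.

\section{Partitioning Technique}\label{sec:partition}

This section proves the main theorem of Sun and Ge \cite[Theorem III.1]{SunGe}.

\begin{theorem}\label{thm:main}
  Suppose that $t\geq 1$, $s\geq 0$, and $\bm{x},\bm{y}\in\Sigma_q^n$ satisfy $\mathcal{B}_{t,s}(\bm{x})\cap\mathcal{B}_{t,s}(\bm{y})\neq\emptyset$.
  For some $m\leq 2t+2s-1$, one can write
  \begin{equation*}
    \bm{x}=\bm{x}^{(1)}\cdots\bm{x}^{(m)},\qquad \bm{y}=\bm{y}^{(1)}\cdots\bm{y}^{(m)},
  \end{equation*}
  where every $(\bm{x}^{(i)},\bm{y}^{(i)})$ is a burst pair.
\end{theorem}

We first record how burst pairs will be recognized.

\begin{lemma}\label{lem:shift}
  Let $|\bm{u}|=|\bm{v}|=L$ and $d\in[0,t]$.
  If $u_k=v_{k+d}$ for all $k\in[1,L-\max\{d,1\}]$, then $(\bm{u},\bm{v})$ is a burst pair.
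\end{lemma}

\begin{IEEEproof}
  For $d\geq 1$, delete the last $d$ symbols of $\bm{u}$ and the first $d$ symbols of $\bm{v}$.
  For $d=0$, delete the last symbol of each.
  If the sequences are too short for this, delete them entirely.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
  By hypothesis, we can delete $t$ symbols from each of $\bm{x}$ and $\bm{y}$ so that the remaining sequences differ in at most $2s$ positions.
  Pair the remaining symbols in order.
  Listing the deleted symbols and the unequal pairs from left to right gives
  \begin{equation}\label{eq:align}
    \bm{x}=\bm{w}_0\,\bm{a}_1\bm{w}_1\cdots\bm{a}_r\bm{w}_r,\qquad
    \bm{y}=\bm{w}_0\,\bm{b}_1\bm{w}_1\cdots\bm{b}_r\bm{w}_r,\qquad r\leq 2t+2s,
  \end{equation}
  where the $\bm{w}_i$ may be empty, and $(|\bm{a}_i|,|\bm{b}_i|)$ equals $(1,0)$ for $t$ indices, $(0,1)$ for $t$ indices, and $(1,1)$ for the others.
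  Let $p_i$ and $p_i'$ count the symbols before the factor $\bm{w}_i$ in $\bm{x}$ and in $\bm{y}$, respectively, so that $|p_i-p_i'|\leq t$.
  Set
  \begin{equation}\label{eq:cut}
    c_i=\min\{p_i,p_i'\}\quad\text{for } i\in[0,r],\qquad c_{r+1}=n,
  \end{equation}
  and let \emph{block $i$} be the pair of substrings of $\bm{x}$ and $\bm{y}$ on $[c_i+1,c_{i+1}]$.
  We have $c_0=0$, and since the factors $\bm{a}_k,\bm{b}_k$ have at most one symbol each, $0\leq c_{i+1}-c_i\leq|\bm{w}_i|+1$.

  \emph{Every block is a burst pair.}
  Fix $i$ and assume by symmetry that $p_i=c_i$ and $p_i'=c_i+d$ with $d\in[0,t]$.
  For $k\in[1,|\bm{w}_i|]$, both $x_{c_i+k}$ and $y_{c_i+k+d}$ are the $k$-th symbol of $\bm{w}_i$.
  Block $i$ has length at most $|\bm{w}_i|+1$, so Lemma \ref{lem:shift} applies.

  \emph{Two blocks can be absorbed.}
  Let $j$ be the first index for which $\bm{a}_j$ or $\bm{b}_j$ is empty.
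  There are $2t\geq 2$ such indices, so $j<r$.
  We have $p_{j-1}=p_{j-1}'$ and $c_j=c_{j-1}+|\bm{w}_{j-1}|$, hence block $j-1$ is $(\bm{w}_{j-1},\bm{w}_{j-1})$.
  Also $p_r=p_r'=n-|\bm{w}_r|$, hence block $r$ is $(\bm{w}_r,\bm{w}_r)$.
  Attach the former to block $j$ as a common prefix and the latter to block $r-1$ as a common suffix.
  This leaves $r-1\leq 2t+2s-1$ burst pairs.
\end{IEEEproof}

\begin{figure}[ht]
\begin{equation*}
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|c|c|c|c|c|c|c}
  \text{block } i & 0 & 1 & 2 & 3 & 4 & 5 & 6\\
  \bm{w}_i & \mathtt{a} & \mathtt{b} & \mathtt{cd} & \mathtt{efg} & \mathtt{hij} & \mathtt{kl} & \mathtt{m}\\
  (p_i,p_i') & (0,0) & (2,2) & (4,3) & (7,5) & (11,9) & (14,13) & (16,16)\\ \hline
  \bm{x} & \mathtt{a\underline{A}} & \mathtt{b} & \mathtt{\underline{B}c} & \mathtt{\underline{dC}ef} & \mathtt{\underline{gD}hi} & \mathtt{\underline{j}kl} & \mathtt{m}\\
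  \bm{y} & \mathtt{a\underline{P}} & \mathtt{b} & \mathtt{c\underline{d}} & \mathtt{ef\underline{gQ}} & \mathtt{hi\underline{jR}} & \mathtt{kl\underline{S}} & \mathtt{m}
\end{array}
\end{equation*}
\caption{The cuts for an example with $t=2$ and $s=1$. The deleted symbols are $\mathtt{B},\mathtt{C},\mathtt{R},\mathtt{S}$, and the unequal pairs are $(\mathtt{A},\mathtt{P})$ and $(\mathtt{D},\mathtt{Q})$. The bursts in each block are underlined. Absorbing blocks $1$ and $6$ leaves five burst pairs.}
\label{fig:cuts}
\end{figure}

\begin{remark}
  The minimum in Equation (\ref{eq:cut}) is what removes the case analysis.
  Whatever the neighboring errors are, and however close they lie, one copy of $\bm{w}_i$ starts at the left end of block $i$ and fills the block except for at most one position.
  Figure \ref{fig:cuts} shows an example.
\end{remark}

\section{Code Constructions}\label{sec:code}

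We next pass from the partition to the codes.
In this section we assume $t(q-1)\leq q$, that is, either $t=1$ or $t=q=2$.

\subsection{Accumulative Differential Sequences and VT Syndromes}

\begin{definition}
  For $\bm{x}\in\Sigma_q^n$, put $x_0=0$.
  The \emph{accumulative differential sequence} $\bm{g}(\bm{x})$ has the integer entries
  \begin{equation*}
    g(\bm{x})_i=\sum_{j=1}^i\big((x_j-x_{j-1})\bmod q\big),\qquad i\in[1,n],
  \end{equation*}
  with each summand taken in $[0,q-1]$.
  For $\bm{h}\in\mathbb{Z}^n$, the \emph{VT syndrome of order $k$} is $\mathrm{VT}^k(\bm{h})=\sum_{i=1}^n i^kh_i$.
\end{definition}

Given $\bm{x},\bm{y}\in\Sigma_q^n$, write $\bm{h}=\bm{g}(\bm{x})-\bm{g}(\bm{y})$ and $h_0=0$.
The definition gives
\begin{equation}\label{eq:h}
  h_i\equiv x_i-y_i\pmod q,\qquad |h_i-h_{i-1}|<q\qquad\text{for } i\in[1,n].
\end{equation}
A \emph{cell} is an interval $[\ell q,(\ell+1)q]$ with $\ell\in\mathbb{Z}$.
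No cell contains both a positive and a negative number.

\begin{lemma}\label{lem:cell}
  If $\mathcal{K}\subseteq[1,n]$ is a non-empty interval and $(\bm{x}_{\mathcal{K}},\bm{y}_{\mathcal{K}})$ is a burst pair, then one cell contains all $h_i$ with $i\in\mathcal{K}$.
\end{lemma}

\begin{IEEEproof}
  The two deleted bursts have the same length $d\leq t$.
  We may take $d\geq 1$, since equal sequences stay equal when their first symbols are deleted.
  After exchanging $\bm{x}$ and $\bm{y}$ if necessary, we can write
  \begin{equation*}
    \bm{x}_{\mathcal{K}}=\bm{\alpha}\,\bm{w}\bm{e}'\,\bm{\beta},\qquad
    \bm{y}_{\mathcal{K}}=\bm{\alpha}\,\bm{e}\bm{w}\,\bm{\beta},\qquad |\bm{e}|=|\bm{e}'|=d.
  \end{equation*}
  Let the middle parts occupy $[c+1,c+L]$, and put $\bm{z}=\bm{e}\bm{w}\bm{e}'$.
  For $k\in[1,L]$, we have $x_{c+k}=z_{k+d}$ and $y_{c+k}=z_k$.
  On this range, $h_{c+k}$ and $g(\bm{z})_{k+d}-g(\bm{z})_k$ are therefore congruent modulo $q$ and have the same increments in $k$, so they differ by a constant multiple of $q$.
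  Since
  \begin{equation*}
    0\leq g(\bm{z})_{k+d}-g(\bm{z})_k\leq d(q-1)\leq q,
  \end{equation*}
  one cell contains $h_{c+1},\ldots,h_{c+L}$.
  Now move outward through $\bm{\alpha}$ and $\bm{\beta}$, one position at a time.
  By Equation (\ref{eq:h}), each new entry of $\bm{h}$ is a multiple of $q$ at distance less than $q$ from this cell, and thus belongs to it.
\end{IEEEproof}

\subsection{Codes for Deletions and Substitutions}

The following are the differential codes of \cite[Section IV]{SunGe}.
The last step of the proof is the known sign-change argument for VT syndromes \cite{SimaBruck}, \cite[Lemma 1]{PiZhang}, which we spell out.

\begin{theorem}\label{thm:code}
  Assume $t=1$ or $t=q=2$.
  Put $M=2t+2s-1$ and $N_k=M\big(q\sum_{i=1}^n i^k-1\big)+1$.
  For any integers $\rho_0,\ldots,\rho_{M-1}$, the set
  \begin{equation*}
    \mathcal{C}=\big\{\bm{x}\in\Sigma_q^n:\ \mathrm{VT}^k\big(\bm{g}(\bm{x})\big)\equiv\rho_k\pmod{N_k}\text{ for } k\in[0,M-1]\big\}
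  \end{equation*}
  is a $t$-deletion $s$-substitution correcting code.
  For suitable $\rho_k$, its redundancy is at most $(t+s)(2t+2s-1)\log n+O(1)$ bits.
\end{theorem}

\begin{IEEEproof}
  Let $\bm{x},\bm{y}\in\mathcal{C}$ have intersecting balls.
  Theorem \ref{thm:main} and Lemma \ref{lem:cell} split $[1,n]$ into at most $M$ non-empty intervals, on each of which $\bm{h}$ stays in one cell.
  The steps of $\bm{h}$ are smaller than $q$, so the first cell contains $h_0=0$ and consecutive cells meet.
  Hence $|h_i|\leq Mq$ for all $i$.
  Together with $|h_1|\leq q-1\leq Mq-M$, this gives $|\mathrm{VT}^k(\bm{h})|<N_k$.
  The congruences then force $\mathrm{VT}^k(\bm{h})=0$ for $k\in[0,M-1]$.

  The non-zero entries of $\bm{h}$ change sign at most $M-1$ times.
  Placing one simple root at each change, we obtain a real polynomial $P$ of degree at most $M-1$ with $P(i)h_i>0$ whenever $h_i\neq 0$.
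  The vanishing syndromes give $\sum_{i=1}^nP(i)h_i=0$.
  Thus every $h_i$ is zero, and $\bm{x}=\bm{y}$ by Equation (\ref{eq:h}).

  Finally, the choices of residues divide $\Sigma_q^n$ into at most $\prod_{k=0}^{M-1}N_k=O(n^{M(M+1)/2})$ codes, and the largest has the stated redundancy.
\end{IEEEproof}

\begin{remark}
  The coefficient of $\log n$ is $(s+1)(2s+1)$ for one deletion over any alphabet and $(s+2)(2s+3)$ for two deletions over the binary alphabet.
  These are the values obtained in \cite{SunGe}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have proved the partition theorem of Sun and Ge by cutting once for each error, at the earlier start of the common stretch that follows it, and then removing two unnecessary cuts.
The argument keeps the bound $2t+2s-1$ and uses no induction or outside result.
The codes follow because, on each sub-pair, the difference of the accumulative differential sequences stays between two consecutive multiples of $q$.

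\appendix[The Same Cuts for Adjacent Transpositions]

For $\bm{x}\in\Sigma_2^n$, let $\mathcal{B}^{D,ST}_{t,s}(\bm{x})$ contain the results of applying, in any order, $t$ deletions and at most $s$ further operations, each a substitution or a transposition of two adjacent symbols.
The next statement is the extension given in the appendix of \cite{SunGe}.
The reductions at the start of its proof are of a standard kind; compare \cite{LowranceWagner, Gabrys}.

\begin{theorem}\label{thm:trans}
  The conclusion of Theorem \ref{thm:main} holds for all $\bm{x},\bm{y}\in\Sigma_2^n$ with $\mathcal{B}^{D,ST}_{t,s}(\bm{x})\cap\mathcal{B}^{D,ST}_{t,s}(\bm{y})\neq\emptyset$.
\end{theorem}

\begin{IEEEproof}
  A substitution or transposition followed by a deletion can be omitted if it involves the deleted symbol, and postponed otherwise.
  So the deletions may be performed first.
  They leave subsequences $\bm{x}',\bm{y}'$ of length $n-t$ that are related by at most $2s$ operations.
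  After trivial operations are discarded, each one flips a single bit or two adjacent bits.

  Regard each transposition as an edge joining its two positions, and consider a connected component with $k+1\geq 2$ positions.
  If more than $k$ operations act on it, replace them by at most $k+1$ substitutions.
  Otherwise the operations are its $k$ edges, used once each, so only the two end bits change; if $k\geq 2$, use two substitutions instead.
  Thus $\bm{x}'$ and $\bm{y}'$ differ in at most $2s$ disjoint places, each being one position or two adjacent positions that read $01$ in one sequence and $10$ in the other.

  The two bits of such a $01$ may be separated by deleted symbols in $\bm{x}$ or $\bm{y}$.
  The substring running from this $0$ to this $1$ contains an adjacent $01$, which we keep instead, deleting the rest of that substring.
  We treat $10$ likewise.
  Now Equation (\ref{eq:align}) holds with the additional possibility $\{\bm{a}_i,\bm{b}_i\}=\{01,10\}$.

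  Define the cuts by Equation (\ref{eq:cut}).
  The only new check concerns a block $i$ with $\bm{a}_{i+1}=\gamma\delta$ and $\bm{b}_{i+1}=\delta\gamma$, where $\{\gamma,\delta\}=\{0,1\}$.
  Its length is $|\bm{w}_i|+2$.
  As before, assume $p_i=c_i$ and $p_i'=c_i+d$.
  If $d\geq 2$, Lemma \ref{lem:shift} still applies.
  If $d\leq 1$, the block is $(\bm{w}_i\gamma\delta,\ \bm{w}_i\delta\gamma)$ or $(\bm{w}_i\gamma\delta,\ y_{c_i+1}\bm{w}_i\delta)$, and one deletion from each side leaves $\bm{w}_i\delta$.
  Blocks $j-1$ and $r$ are absorbed exactly as in the proof of Theorem \ref{thm:main}.
\end{IEEEproof}

The proof of Theorem \ref{thm:code} uses the error model only through the partition, so for $q=2$ those codes correct these errors as well.

\end{document}
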